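# Classification of minimal-mass blow-up for the $L^2$-critical NLS on metric graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the finite-time blow-up solutions of minimal mass for the focusing quintic NLS on an arbitrary finite metric graph, with Kirchhoff conditions and with the nonlinearity acting on any set of edges. They form finite-dimensional families, each member being uniquely determined by a pseudoconformal profile. None of them blows up at a branching vertex or at a point where the nonlinearity switches off. This extends Merle's theorem from the line to all finite graphs.

## 1. Introduction

Let $\mathcal G$ be a connected metric graph with finitely many edges, bounded or not. Let $K$ be a nonempty union of closed edges and let $\Delta$ be the Kirchhoff Laplacian. We study
$$iu_t+\Delta u+1_K|u|^4u=0. \tag{1}$$
Since $H^1(\mathcal G)\subset L^\infty$, the standard energy method [Ca, Ch. 3] gives local well-posedness in $H^1$, the blow-up alternative, and conservation of
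$$M(u)=\int|u|^2,\qquad E(u)=\int e(u),\qquad e(u)=\tfrac12|u_x|^2-\tfrac16 1_K|u|^6 .$$
Put $Q(y)=3^{1/4}\operatorname{sech}^{1/2}(2y)$ and $\mu=\|Q\|_2^2=\pi\sqrt3/2$. Then $\|yQ\|_2^2=\pi^2\mu/16$. On the line one has the blow-up solutions
$$S_{b,\xi,\theta}(t,x)=\frac1{\sqrt{bt}}\,Q\Big(\frac{x-\xi t}{bt}\Big)\exp\Big(\frac{ix^2}{4t}-\frac{i}{b^2t}+i\theta\Big),\qquad t>0 .$$

### Previous results

On the line, solutions with $M<\mu$ are global [W1]. Merle [Me] proved that, up to symmetries, the $S_{b,\xi,\theta}$ are the only $H^1$ solutions of mass $\mu$ that blow up in finite time. Dodson [Do] treated $L^2$ data.

On graphs, the ground states of (1) were studied by Adami, Serra and Tilli [AST] for $K=\mathcal G$, and by Dovetta and Tentarelli [DT] when $K$ is the compact core. They found critical masses that depend on the graph, and ground states of negative energy, whereas on the line negative energy forces blow-up. This raises the question of which solutions do blow up.

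Genoud, Le Coz and Royer [GLR] proved global existence below an explicit mass on star graphs, and constructed radial blow-up at an attractive $\delta$ vertex. Buratti, Genoud and Georgiev [BGG] constructed blow-up of mass $\mu$ inside an edge of a star graph, for large $b$, as a first step towards a classification. Earlier constructions are due to Ogawa and Tsutsumi [OT] on the circle and to Burq, Gérard and Tzvetkov [BGT] on plane domains. Banica [Ba] excluded critical-mass boundary blow-up on certain plane domains.

Without pseudoconformal symmetry, uniqueness was proved by Raphaël and Szeftel [RS] for an inhomogeneous equation on $\mathbb R^2$. To my knowledge, no classification was known on a graph lacking that symmetry, even the circle or the tadpole.

### The result

A point of $K$ is:

- *regular* if a neighbourhood of it in $\mathcal G$ is an open interval contained in $K$;
- a *tip* if it is a vertex of degree one;
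- a *junction* otherwise, that is, if it has degree at least three, or has degree two and $K$ ends there.

Set $\mu_*=\mu/2$ if $K$ contains a tip, and $\mu_*=\mu$ otherwise. Fix an even smooth cutoff $0\le\chi\le1$, equal to $1$ on $[-\frac12,\frac12]$ and supported in $(-1,1)$. Put $\chi_\ell=\chi(x/\ell)$ with $\ell$ small. We write $O(t^\infty)$ for a quantity that is $O(t^n)$ for every $n$.

**Theorem.**

**(a)** *Every solution with $M<\mu_*$ is global and bounded in $H^1$.*

**(b)** *Let $b>0$ and $\theta\in\mathbb R/2\pi\mathbb Z$. Let $x_0$ be a regular point and $\xi\in\mathbb R$, or let $x_0$ be a tip and $\xi=0$. Use an arclength coordinate $x$ centred at $x_0$. There is exactly one solution $U_{x_0,b,\xi,\theta}$, defined for small $t>0$, with*
$$\|U_{x_0,b,\xi,\theta}(t)-\chi_\ell S_{b,\xi,\theta}(t)\|_{H^1}=O(t^\infty).$$
*Its mass is $\mu$ at a regular point and $\mu/2$ at a tip.*

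**(c)** *Every $H^1$ solution of mass $\mu_*$ that blows up in finite time is one of the $U_{x_0,b,\xi,\theta}$, up to time translation and time reversal. The point $x_0$ is a tip if $K$ contains one, and a regular point otherwise. It is never a junction.*

The main new result is (c). Parts (a) and (b) extend known results by known methods.

**Corollary.** *A solution of mass $\mu_*$ that blows up at a finite time $T$ satisfies*
$$E=\frac{\mu_*}8\Big(\xi^2+\frac{\pi^2b^2}{16}\Big)>0,\qquad |T-t|\,\|u_x(t)\|_2\to\frac{\sqrt{\mu_*/2}}{b}.$$
*In particular, all solutions with $M=\mu_*$ and $E\le0$ are global.*

Thus, unlike the reduced critical mass of [DT], minimal blow-up depends only on the local structure of $(\mathcal G,K)$. We make no claim about blow-up in infinite time, which occurs at critical mass on $\mathbb T^2$ [Ch].

### Strategy

At minimal mass, all the mass enters one bubble. The difficulty is that part of the *energy* could remain in radiation of vanishing mass and diverging frequency. On a graph this radiation need not disperse, and it may cross the bubble infinitely often.

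We exclude this in three steps. Section 4 gives a virial estimate that remains valid near a junction. Section 5 shows, by an almost conservation law for time differences, that the radiation energy is small along a sequence of time intervals. Section 6 shows that it is an adiabatic invariant, and deduces that it tends to zero on average. Section 7 then identifies the solution up to $O(t^\infty)$, and Section 8 proves (b).

## 2. Preliminaries

Write $\langle g,h\rangle=\operatorname{Re}\int g\bar h$, $(g,h)=\int gh$, $f(u)=1_K|u|^4u$, $\rho=|u|^2$ and $p=p(u)=\operatorname{Im}(\bar uu_x)$. Fix a smooth odd function $\Psi$ with $0\le\Psi'\le1$, $\Psi(y)=y$ on $[-4,4]$, and $\Psi'=0$ outside $[-5,5]$.

### Facts on the line

Let $\Lambda=\frac12+y\partial_y$, $\mathcal L_+=-\partial_y^2+1-5Q^4$ and $\mathcal L_-=-\partial_y^2+1-Q^4$. For $\varepsilon=\varepsilon_1+i\varepsilon_2$ put $\mathcal L\varepsilon=\mathcal L_+\varepsilon_1+i\mathcal L_-\varepsilon_2$. One has
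$$\mathcal L_-Q=\mathcal L_+Q'=0,\quad \mathcal L_-(yQ)=-2Q',\quad \mathcal L_+\Lambda Q=-2Q,\quad \mathcal L_-(y^2Q)=-4\Lambda Q,\quad \mathcal L_+\varrho=y^2Q,$$
where $\varrho$ is even and decays like $e^{-|y|}$ times a polynomial [W2]. Define $m_1(\varepsilon),\dots,m_6(\varepsilon)$ to be, in this order,
$$(\varepsilon_1,Q),\quad(\varepsilon_2,Q'),\quad(\varepsilon_1,yQ),\quad(\varepsilon_2,\Lambda Q),\quad(\varepsilon_1,y^2Q),\quad(\varepsilon_2,\varrho).$$
Under $i\varepsilon_s=\mathcal L\varepsilon$ they form a *triangular system*: $\partial_sm_j$ is a combination of the $m_i$ with $i<j$.

We quote three results.

**(F1)** [W1, W3]. One has $\|g\|_6^6\le3\mu^{-2}\|g\|_2^4\|g'\|_2^2$. If $\|g_n\|_2^2\le\mu$ and $\|g_n\|_6^6/\|g_n'\|_2^2\to3$, then $g_n\to Q$ in $H^1$ up to scaling, translation and phase.

**(F2)** [W2]. One has $\langle\mathcal L\varepsilon,\varepsilon\rangle\ge c\|\varepsilon\|_{H^1}^2-C(m_1^2+m_3^2+m_5^2+m_6^2)$. Here $m_6$ may be replaced by $(\varepsilon_2,Q)$.

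**(F3)** (The spectral property, proved in dimension one in [MR]; see also [FMR].) Let
$$\mathcal V(\varepsilon_1,\varepsilon_2)=\int|\varepsilon_1'|^2+|\varepsilon_2'|^2+yQ^3Q'\,(10|\varepsilon_1|^2+2|\varepsilon_2|^2).$$
If $\varepsilon_1\perp Q,\ yQ,\ \Lambda Q$ and $\varepsilon_2\perp Q',\ \Lambda Q,\ \Lambda^2Q$, then $\mathcal V\ge c\int(|\varepsilon'|^2+e^{-2|y|}|\varepsilon|^2)$.

### Local identities

Near a point $x_0$ of degree $d\ge2$, the ball of radius $10\ell$ is a star. Let $x$ be the distance to $x_0$ on one distinguished branch, and minus that distance on the others. Sets such as $\{|x-a|\ge R\}$ are understood to include the rest of the graph.

For bounded Lipschitz $\phi$, and for smooth $\psi(t,x)$ supported in the star,
$$\frac d{dt}\int\phi\rho=\int\phi_t\rho+2\int\phi_xp,\qquad 
\frac d{dt}\int\psi p=\int\psi_tp+4\int\psi_xe(u)-\frac12\int\psi_{xxx}\rho. \tag{2}$$
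At a junction we require $\psi=\psi_{xx}=0$ at $x=0$. Together with the Kirchhoff condition, this removes all vertex terms. To justify (2) for $H^1$ solutions, mollify $u$ and $f(u)$ in time. The mollified $u$ lies in the domain of $\Delta$, and the resulting identities pass to the limit.

### Concentration and coercivity

For a simple path $\Gamma$ with arclength coordinate $x$, let $Q_{\lambda,a}=\lambda^{-1/2}Q((x-a)/\lambda)$ on $\Gamma$ and $Q_{\lambda,a}=0$ elsewhere. Put $\|g\|_\lambda^2=\|g\|_2^2+\lambda^2\|g_x\|_2^2$. Derivatives of discontinuous functions are taken piecewise.

**Lemma 1.** *Suppose $M(u_n)\le\mu_*$, $E(u_n)\le C$ and $N=\|\partial_xu_n\|_2\to\infty$. Then $M(u_n)\to\mu_*$ and $\|u_n-e^{i\gamma_n}Q_{\lambda_n,0}\|_{\lambda_n}\to0$, with $\lambda_n\to0$. The paths are $\Gamma_n\cong[0,\ell]$, starting at a tip, if $K$ contains a tip. Otherwise they are $\Gamma_n\cong[-\ell,\ell]$.*

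*Proof.* Divide the middle third of each bounded edge into $\lfloor\sqrt N\rfloor$ equal intervals. On one of them, $\int(|u_n|^2+N^{-2}|\partial_xu_n|^2)\lesssim N^{-1/2}$. Cut $u_n$ off there so that it vanishes at the midpoint. This changes $u_n$ by $o(1)$ in $\|\cdot\|_{1/N}$. After extension by zero, we have functions on disjoint infinite stars.

On a star with half-lines $e_1,\dots,e_d$, consider the $d$ lines $e_i\cup e_{i+1}$, $i\in\mathbb Z/d$. For $d=1$ this means even extension. We obtain functions $g_j\in H^1(\mathbb R)$ which cover each half-line twice.

Let $J$ index those $g_j$ that do not come from a degree-one vertex outside $K$. Then $\|g_j\|_2^2\le\mu$ for $j\in J$, and
$$\sum_j\|g_j'\|_2^2=(2+o(1))N^2,\qquad \sum_{j\in J}\|g_j\|_6^6\ge(6-o(1))N^2 .$$
By (F1), some $g_j$ with $j\in J$ and $\|g_j'\|_2\gtrsim N$ is asymptotically a soliton. If $K$ contains a tip, the mass bound forces this $g_j$ to be an even extension.

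The rest of the graph has mass $o(1)$, hence $\int|u_n|^6=o(N^2)$ there. The energy bound then shows that its kinetic energy is $o(N^2)$. ∎

**Lemma 2.** *There are $\eta,A_0>0$ with the following property. Let $M(v)=\mu$, let $\Gamma\supset[a-\ell,a+\ell]$, and suppose $\tilde v=v-e^{i\gamma}Q_{\lambda,a}$ satisfies $\|\tilde v\|_\lambda\le\eta$. Put*
$$\varepsilon(y)=\lambda^{1/2}e^{-i\gamma}\tilde v(a+\lambda y),\qquad \mathfrak m=|m_3(\varepsilon)|+|m_5(\varepsilon)|+|(\varepsilon_2,Q)|.$$
*Let $A_0\le A\le\ell/\lambda$, $I=\Gamma\cap\{|x-a|\le A\lambda\}$, and let $\Omega\supset I$ be measurable. Then*
$$\lambda^2\int_\Omega e(v)\ge c\Big[\|\tilde v\|_2^2+\lambda^2\int_\Omega|\tilde v_x|^2+\lambda^2\int_{I\setminus K}|v|^6\Big]-C(\mathfrak m^2+e^{-A}). \tag{3}$$
*If a junction lies on $\Gamma$ at distance $z\lambda\le(A-1)\lambda$ from $a$, and $\Omega$ contains its $\lambda$-neighbourhood, then the bracket is $\gtrsim e^{-6z}$. A small change of $(\lambda,a,\gamma)$ achieves $\mathfrak m=0$.*

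*Proof.* Rescale to $\lambda=1$, $a=\gamma=0$. Since $M(v)=\mu$,
$$\int_\Omega e(v)=\Big[\int_I\big(e(v)+\tfrac12|v|^2\big)-\frac\mu2\Big]+\int_{\mathcal G\setminus I}\big(1_\Omega e(v)+\tfrac12|v|^2\big).$$
Off $I$ the function $v$ is uniformly small. So the last integral is at least $\frac12\int_{\Omega\setminus I}|\varepsilon_y|^2+\frac14\int_{\mathcal G\setminus I}|\varepsilon|^2-Ce^{-A}$.

The first term equals half the quadratic form of $\mathcal L$ integrated over $I$, plus $\frac16\int_{I\setminus K}|v|^6+O(\eta\|\varepsilon\|_2^2+e^{-A})$. The mass constraint gives $m_1=O(\|\varepsilon\|_2^2+e^{-A})$. Applying (F2) to $\chi(y/A)\varepsilon$ proves (3).

At a junction of degree at least three, $v$ is continuous while $Q1_\Gamma$ jumps by $Q(z)$. So the local $H^1$ norm of $\varepsilon$ is $\gtrsim e^{-z}$. At a junction of degree two, an adjacent unit interval lies outside $K$, and on it $e^{-z}\lesssim\|v\|_6+\|\varepsilon\|_{H^1}$. This proves the second claim. The last claim is the implicit function theorem. ∎

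Lemma 1 proves (a). Part (c) reduces to the following statement.

**Proposition 3.** *Let $u$ be a solution of mass $\mu$, defined for small $t>0$. Suppose that $\|u-e^{i\gamma}Q_{\lambda,a}\|_\lambda\to0$ and $\lambda\to0$ as $t\to0$, for some parameters and paths $\Gamma\supset[a-\ell,a+\ell]$. Suppose also that the centres converge to a point $x_0$ of degree $d\ge2$. Then $x_0$ is regular, and $u=\chi_\ell S_{b,\xi,\theta}+O_{H^1}(t^\infty)$ for some $b,\xi,\theta$.*

*Proof of (c), given (b) and Proposition 3.* We may assume that blow-up occurs as $t\downarrow0$.

Suppose $K$ has no tip. By Lemmas 1 and 2, $E$ is bounded below on $\{M=\mu\}$. Following [Ba], apply this bound to $e^{\pm i\phi}u$ with $\phi$ a bounded $1$-Lipschitz function. This gives $|\int\phi_xp|\le C$. By (2), the centres from Lemma 1 converge as $t\to0$. Proposition 3 and the uniqueness in (b) finish this case.

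Suppose $K$ contains a tip. By Lemma 1 and continuity in $L^2$, the solution concentrates at one fixed tip. Glue two copies of $\mathcal G$ there and extend $u$ evenly. Proposition 3 applies on the doubled graph, and evenness forces $\xi=0$. ∎

Sections 3–7 prove Proposition 3. Constants may depend on $u$, and $0<t\le t_0$ with $t_0$ small.

## 3. Parameters

Put $L=\log(1/\lambda)$. Lemma 2 with $\Omega=\mathcal G$ gives parameters for which
$$\|u-e^{i\gamma}Q_{\lambda,a}\|_\lambda\lesssim\lambda, \tag{4}$$
and shows that $x_0\in K$. If $x_0$ is a junction, it also gives $e^{-6|a|/\lambda}\lesssim\lambda^2$, and shows that the centre lies on a branch contained in $K$. That branch carries almost all the mass, so it does not depend on $t$. We take it as the positive branch. Then
$$a\ge\lambda L/4\quad\text{if $x_0$ is a junction.} \tag{5}$$
From now on $\Gamma$ is the union of the positive branch and one fixed negative branch. By Lemma 2, (4) and (5) hold for this path.

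Let $\sigma=\pi\lambda/4$, $R=100\lambda L$ and $B=\{|x-a|\le R\}$. We now fix $(\lambda,a)$ by the conditions
$$\int\chi\Big(\frac{x-a}R\Big)(x-a)\rho=0,\qquad\int\chi\Big(\frac{x-a}R\Big)\big((x-a)^2-\sigma^2\big)\rho=0. \tag{6}$$
After rescaling, these equations are $O(\lambda)$-close in $C^1$ to the equations for the mean and variance of $Q^2$. So they determine $C^1$ functions $\lambda(t),a(t)$ within $O(\lambda^2)$ of the previous parameters, and (4), (5) persist.

By (4), on $\{|x-a|\ge R/2\}$ we have
$$\int\rho\lesssim\lambda^2,\qquad\int|u_x|^2\lesssim1,\qquad\int|p|\lesssim\lambda,\qquad\int|u|^6\lesssim\lambda^4. \tag{7}$$
Also $\int_B|p|\lesssim1$ and $\int_B|x-a||p|\lesssim\lambda$. Differentiating (6) by means of (2) therefore gives $|a'|+|\lambda'|\lesssim1$ and
$$\int_Bp=\frac\mu2a'+O(\lambda),\qquad\int_B(x-a)p=\frac\mu2\sigma\sigma'+O(R\lambda). \tag{8}$$
In particular $\lambda+|a|\lesssim t$.

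Remove the motion of the bubble by setting
$$v=e^{-i\Theta}u,\qquad\Theta=\chi\Big(\frac{x-a}R\Big)\Big(\frac{a'}2(x-a)+\frac{\sigma'}{4\sigma}(x-a)^2\Big).$$
Then $v$ also satisfies (4). Choose $\gamma$ so that $(\varepsilon_2,Q)=0$ for $v$. By (6), $\mathfrak m\lesssim L^2\lambda^2$. Define
$$D=\lambda^2\int_Be(v)+\lambda^3,\qquad E_{\rm out}=\frac12\int_{\mathcal G\setminus B}|u_x|^2 .$$
Lemma 2 gives
$$\|\tilde v\|_2^2+\lambda^2\|\tilde v_x\|_{L^2(B)}^2+\lambda^3\lesssim D. \tag{9}$$
Since $e(u)=e(v)+\Theta_xp-\frac12\Theta_x^2\rho$, (6)–(8) give
$$\int_Be(u)=\frac\mu8(a'^2+\sigma'^2)+\frac D{\lambda^2}+O(R),\qquad E=\int_Be(u)+E_{\rm out}+O(\lambda^4). \tag{10}$$
In particular $D\lesssim\lambda^2$.

## 4. A virial estimate

**Proposition 4.** *The limit of $a'(t)$ as $t\to0$ exists, and*
$$\int_0^{t_0}\Big(\frac D{\lambda^3L}+\frac{\sigma'^2}{\lambda L^2}\Big)dt<\infty. \tag{11}$$

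*Proof.* **A convex function.** Let $k(s)=s/\log(1/s)$ and $r=(a^2+\sigma^2)^{1/2}$. Let $\beta$ be smooth and nondecreasing, with $\beta=0$ on $(-\infty,0]$ and $\beta=1$ on $[1,\infty)$. Regard $R$ as a function of $\sigma$, and set
$$F(a,\sigma)=\begin{cases}a+k(\sigma)&\text{if $x_0$ is regular},\\ r+k(r)+c_*k(\sigma)\,\beta(a/R-3)&\text{if $x_0$ is a junction}.\end{cases}$$
For small $c_*>0$ we claim that
$$F_a=1+o(1),\qquad \frac{F_\sigma}\sigma\asymp\frac1R,\qquad|\nabla^2F|\lesssim\frac1R,\qquad\nabla^2F[(a',\sigma')]\gtrsim\frac{\sigma'^2}{\lambda L^2}, \tag{12}$$
where the last expression is the Hessian quadratic form.

Since $k'(\sigma)\asymp1/L$ and $k''(\sigma)\asymp1/(\lambda L^2)$, this is immediate except at a junction with $a\le4R$. There $r\asymp R$ by (5). In polar coordinates, the Hessian form of $r+k(r)$ is seen to be $\gtrsim R^{-1}(\sigma'^2+a'^2/L^2)$. The derivatives $\partial_a^i\partial_\sigma^j$ of the remaining term are $O(c_*\sigma L^{-1}R^{-i}\sigma^{-j})$, so that term is absorbed. This proves (12).

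**The multiplier.** Put
$$\psi=\chi_\ell\,\eta\,\Big[F_a+\frac{F_\sigma R}\sigma\Psi\Big(\frac{x-a}R\Big)\Big].$$
Here $\eta=1$ in the regular case, and $\eta=1-\beta(\frac aR-2)\,\beta(\frac{a-x}R-1)$ at a junction.

At a junction $\psi$ is admissible in (2). Indeed, if $a\le3R$, the bracket is a multiple of $x$ near $0$ and $\eta_x(0)=0$. If $a\ge3R$, then $\psi$ vanishes near $0$.

For small $c_*$, the bracket is nonnegative wherever $\eta_x\ne0$. Hence $\psi_x\ge0$, apart from a bounded term coming from $\chi_\ell$. On $B$ we have $\psi=F_a+F_\sigma(x-a)/\sigma$. Everywhere, $|\psi|\lesssim1$, $|\psi_x|\lesssim R^{-1}$, $|\psi_{xxx}|\lesssim R^{-3}$ and $|\psi_t|\lesssim\lambda^{-1}$.

By (7)–(10),
$$\int\psi_tp=\frac\mu2\nabla^2F[(a',\sigma')]-\frac{\mu F_\sigma}{2\sigma}(a'^2+\sigma'^2)+O(1),$$
$$4\int\psi_xe(u)\ge\frac{\mu F_\sigma}{2\sigma}(a'^2+\sigma'^2)+\frac{4F_\sigma}\sigma\frac D{\lambda^2}-C,\qquad\int|\psi_{xxx}|\rho\lesssim\frac D{R^3}.$$
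Since $R\gg\lambda$, the last term is absorbed. Thus $\frac d{dt}\int\psi p$ is at least $c$ times the integrand in (11), minus $C$. Finally, $\int\psi p=\frac\mu2a'+o(1)$ is bounded. Both claims follow. ∎

Fix a small $c_1>0$. Define $t_{n+1}=t_n-c_1\lambda(t_n)$ and $W_n=[t_{n+1},t_n]$, so that $t_n\downarrow0$. Let $e_n$ be the mean of $E_{\rm out}$ over $W_n$. The next two sections prove that $e_n\to0$.

## 5. No cascade of energy

**Proposition 5.** $\liminf e_n=0$.

*Proof.* **An almost conserved quantity.** Let $\varpi=\lambda^{-2}$ and $w=e^{-i\int\varpi\,dt}u$. Then $i\dot w=-\Delta w+\varpi w-f(w)$. Define
$$\mathcal H_\tau(t)=\frac1{2\tau}\int_0^\tau\langle i\dot w(t+s),\,w(t+s)-w(t)\rangle\,ds .$$
It measures the energy at frequencies above $\tau^{-1/2}$, in the spirit of the $I$-method [CKSTT].

Let $\Pi=\int_K|u|^6$, and note that $\langle i\dot w,w\rangle=2E+\mu\varpi-\frac23\Pi$. Use indices $1,2$ for the times $t,t+\tau$. Differentiation gives
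$$2\tau\mathcal H_\tau'=\tfrac12(\varpi_2-\varpi_1)\|w_2-w_1\|_2^2+\Big[\tfrac13(\Pi_2-\Pi_1)-\langle f(w_1)+f(w_2),w_2-w_1\rangle\Big]. \tag{13}$$
The bracket is twice the error in the trapezoid rule for $\Pi/6$. It is therefore $O\big(\int(|w_1|+|w_2|)^3|w_2-w_1|^3\big)$.

**Time differences.** *Rescaling at time $t$* means the following. Put $\delta=\lambda(t)$, use the variables $y=(x-a(t))/\delta$ and $s=(t'-t)/\delta^2$, and multiply $w$ by $\delta^{1/2}$ and a constant phase. Then $w(0)=Q+O_{H^1}(\delta)$ and $\varpi=1+O(\delta|s|)$, where $Q$ stands for $Q1_\Gamma$. Energies are multiplied by $\delta^2$, and we leave $D$ unchanged.

By (4) and (5), $\|\dot w\|_{H^{-1}}\lesssim\delta$. So the phase of the bubble, like its position and scale, changes by $O(\delta)$ for $|s|\le1$. By (9) and Taylor's formula, $w(s)=Q+Z(s)+\varepsilon(s)$, where $Z(s)$ lies in the real span of $Q',\Lambda Q,iQ,iyQ,iy^2Q$, and
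$$|Z|+\|\varepsilon\|_{H^1}\lesssim\delta,\qquad\|\varepsilon\|_2+\|\varepsilon_y\|_{L^2(|y|\le90L)}\lesssim\sqrt{D(s)}. \tag{14}$$

Assume $h=\tau/\delta^2\le1$, and let $q(s)=w(s)-w(0)$ for $0\le s\le h$. Interpolating between $\|q\|_{H^{-1}}\lesssim h\delta$ and $\|q\|_{H^1}\lesssim\delta$ gives
$$\|q\|_2\lesssim h^{1/2}\delta,\qquad\|q\|_\infty\lesssim h^{1/4}\delta. \tag{15}$$
Let $\zeta=\chi(y/50L)$ and $Y=\|\zeta q\|_2$. For $\phi\in H^1$ supported in $|y|\le50L$, (14) gives
$$|\langle\dot w,\phi\rangle|\lesssim\delta\|\phi\|_2+\sqrt{D(s)}\,\|\phi_y\|_2 .$$
Since $Z$ lies in a fixed finite-dimensional space,
$$\|q\|_{H^1(|y|\le50L)}\lesssim Y+\sqrt{D(s)}+\sqrt{D(0)}.$$
Taking $\phi=\zeta^2q$, we obtain $(Y^2)'\lesssim\delta Y+D(s)+D(0)$. Hence
$$Y^2\lesssim h^2\delta^2+h\bar D,\qquad\text{where }\ \bar D=D(0)+\frac1h\int_0^hD .$$

Off $\{\zeta=1\}$ we have $|w|\lesssim\delta$. So the bracket in (13) is $O(h^{1/4}\delta(h^2\delta^2+h\bar D))$, while the first term is $O(h^2\delta^3)$. In the original variables this reads
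$$|\mathcal H_\tau'|\lesssim(\tau+h^{1/4}\bar D)\,\lambda^{-3}. \tag{16}$$

**A lower bound.** In rescaled variables,
$$2h\mathcal H=\int_0^h\langle i\dot w,\zeta q\rangle+\int_0^h\langle i\dot w,(1-\zeta)w\rangle-\langle iq(h),(1-\zeta)w(0)\rangle .$$
The first term is $O(h(h^{1/2}\delta^2+\bar D))$, and the last is $O(h^{1/2}\delta\bar D^{1/2})$. By the equation, the integrand in the second is at least $\int(1-\zeta)|w_y|^2-C\delta\sqrt D$. In the original variables, therefore,
$$\frac1\tau\int_t^{t+\tau}E_{\rm out}\le\mathcal H_\tau(t)+C\big(h^{1/2}+(\bar D/\tau)^{1/2}\big). \tag{17}$$

**Choice of $\tau$.** Let $\Sigma(t)=\lambda(t_0)^{-2}+\int_t^{t_0}\lambda^{-3}$. Since $\lambda$ is Lipschitz, $\Sigma\gtrsim\lambda^{-2}$. Put
$$J_j=\{2^j\le\Sigma<2^{j+1}\},\qquad d_j=\int_{J_j}D\lambda^{-3}dt,\qquad\eta_j^2=\sum_{i\le j}2^{(i-j)/4}d_i .$$
By (11), $\sum d_j/j<\infty$, and hence $\sum\eta_j^2/j<\infty$. So $\eta_j\to0$ along a subsequence. For these $j$ take $\tau=\eta_j2^{-j}$.

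On $\{\Sigma\le2^{j+1}\}$ we have $h\lesssim\tau\Sigma\lesssim\eta_j$. By (16), the variation of $\mathcal H_\tau$ on this set is $O(\eta_j)$. Also $\mathcal H_\tau(t_0)\to0$ as $\tau\to0$, by continuity of $w$ in $H^1$. Hence $\sup_{J_j}|\mathcal H_\tau|\to0$.

For the measure $\lambda^{-3}dt$, the mean of $\bar D/\tau$ over $J_j$ is $O(\eta_j)$. So the mean of the left side of (17) tends to zero. For small $c_1$, the intervals $W_n$ that lie in $J_j$ together with their neighbours carry at least half of its measure. One of them has $e_n=o(1)$. ∎

## 6. No exchange of energy with the radiation

**Proposition 6.** *There is $\kappa>0$ such that $|e_{n+1}-e_n|\lesssim\lambda(t_n)^\kappa$.*

We first prove a local decay estimate for the linearized equation, uniformly in the position of the vertex.

### Local decay

Let $\delta$ be small and $L=\log(1/\delta)$. Consider either the line, or an infinite star with $d\ge3$ half-lines whose vertex is at $y=-z$, where $z\ge L/4$. Place $Q$, the potentials of $\mathcal L$ and the functionals $m_j$ on a line $\Gamma$ through $y=0$.

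**Lemma 7.** *Let $c_0\in\mathbb R$ and $\kappa=10^{-3}$. If $q\in L^2(\mathbb R;H^1)$ solves $iq_s=\mathcal Lq+c_0m_5(q)Q+g$, then*
$$\|q(\cdot+\tau)-q\|_{L^2H^1(|y|\le300L)}\lesssim\delta^\kappa(1+|\tau|)\big(\|q\|_{L^2H^1}+\delta^{-1/10}\|g\|_{L^2L^2}\big).$$

*Proof.* Let $\alpha,\beta$ be the Fourier transforms in $s$ of $\operatorname{Re}q$ and $\operatorname{Im}q$. Then
$$\mathcal L_-\beta=i\omega\alpha-\hat g_2,\qquad\mathcal L_+\alpha=-i\omega\beta-c_0(\alpha,y^2Q)Q-\hat g_1 .$$
Frequencies $|\omega|\le\delta^\kappa$ are handled by the factor $e^{i\tau\omega}-1$. So fix $|\omega|\ge\delta^\kappa$, and normalize so that $\|(\alpha,\beta)\|_{H^1}\le1$ and $\|(\hat g_1,\hat g_2)\|_2\le\delta^{1/10}$. By Plancherel's theorem it suffices to prove
$$\|(\alpha,\beta)\|_{H^1(|y|\le300L)}\lesssim\delta^\kappa .$$
Put $A=L/20$ and $N=\delta^{-1/200}$. In pairings with $Q,\Lambda Q,\dots$ we insert the cutoff $\chi(y/A)$. This produces errors $O(e^{-A/3})=O(\delta^{1/60})$.

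*Step 1: the generalized kernel.* The term containing $c_0$ preserves the triangular structure. Dividing successively by $\omega$ gives $|m_j|\lesssim\delta^{1/60-6\kappa}\le N^{-2}$ for all six functionals. We may therefore treat that term as part of a source of size $O(N^{-2})$.

Let $\alpha^*=\alpha-c'\Lambda Q$ and $\beta^*=\beta-c''Q$, with constants chosen so that $(\alpha^*,\Lambda Q)=(\beta^*,\Lambda^2Q)=0$. Testing the equations shows that $(1+|\omega|)(|c'|+|c''|)\lesssim1$.

*Step 2: the exterior problem.* Put $\phi_\pm=(\alpha\pm i\beta)/\sqrt2$ and $\nu_\pm=1\pm\omega$, and drop the sign. Then $-\phi''+\nu\phi$ is $O(1)$ in $L^2$, so $|\nu|\|\phi\|_2^2\lesssim1$. On either component $\mathcal O$ of $\{|y|>A\}$ we have $-\phi''+\nu\phi=g_0$ with $\|g_0\|_2\lesssim N^{-2}$.

Let $\partial_n$ be the derivative at the endpoint of $\mathcal O$, pointing into $\mathcal O$. We claim that at this endpoint $|\phi|+|\partial_n\phi|\lesssim1$ and
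$$\mathfrak b:=A(|\partial_n\phi|^2-\nu|\phi|^2)+\operatorname{Re}(\bar\phi\,\partial_n\phi)\le-\frac12\int_{\mathcal O\cap\{|y|\le300L\}}|\phi'|^2+O(N^{-1/2}). \tag{18}$$

Suppose first that $\nu\le N^{-2}$. The function $X=|\phi'|^2+(|\nu|+N^{-2})|\phi|^2$ satisfies $\int X\lesssim1$ and $|X'|\le3X/N+2|g_0|\sqrt X$. At the vertex, the Kirchhoff condition bounds $X$ on the branch containing $y=0$ by $d-1$ times its sum over the other branches. Averaging outwards over a distance $N$ gives $X\lesssim1/N$ on $\mathcal O$. This implies (18).

Suppose next that $\nu=k^2>N^{-2}$. Then $\|\phi''\|_2\lesssim1$. On $\mathcal O$ write $\phi=\phi_0+\phi_1$, where $\phi_0$ is the decaying homogeneous solution with the same boundary value. The Dirichlet resolvent bounds give $\|\phi_1'\|_{L^2\cap L^\infty}\lesssim1/N$.

We have $\partial_n\phi_0=-m\phi_0$ and $\|\phi_0'\|_2^2\le m|\phi_0|^2$, with $\phi_0$ evaluated at the endpoint. On a half-line $m=k$. If $\mathcal O$ contains the vertex, then
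$$m=k\coth\big(k(z-A)+c_d\big),\qquad\coth c_d=d-1,$$
so that $A(m^2-k^2)/m\le A/(z-A)\le\frac12$. In both cases $A(m^2-k^2)-m\le-m/2$, and (18) follows.

*Step 3: the virial identity.* Multiply the equations for $\mathcal L_+\alpha^*$ and $\mathcal L_-\beta^*$ by $\overline{\Lambda\alpha^*}$ and $\overline{\Lambda\beta^*}$ respectively. Integrate over $[-A,A]$, add, and take real parts.

The forcing terms proportional to $Q$ and $\Lambda Q$ drop out by the choice of $c'$ and $c''$, up to tails. The terms containing $\omega$ combine into the boundary term $[\operatorname{Re}(i\omega y\,\alpha^*\overline{\beta^*})]_{-A}^A$. By Steps 1 and 2, the stars can be removed in all boundary terms at a cost $O(N^{-2})$. The result is
$$2\mathcal V_{[-A,A]}(\alpha^*,\beta^*)=\sum_{\pm}\sum_{\mathcal O}\mathfrak b+O(AN^{-2}),$$
where $\mathcal V_{[-A,A]}$ is the form of (F3) integrated over $[-A,A]$.

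Extend $(\alpha^*,\beta^*)$ from $[-A,A]$ to $\mathbb R$ by letting it decrease linearly to zero over a length $N$. This changes $\mathcal V$ by $O(1/N)$. The six orthogonality conditions of (F3) hold up to $O(N^{-2})$.

Apply (F3) to real and imaginary parts, and use (18). This bounds the integral of $|\alpha^{*\prime}|^2+|\beta^{*\prime}|^2$ over $|y|\le300L$, and the weighted $L^2$ term, by $CN^{-1/2}$. The bounds on $m_5$ and $m_6$ then give $|c'|+|c''|\lesssim N^{-1/4}$, because $(\Lambda Q,y^2Q)\ne0$ and $(Q,\varrho)\ne0$. Integrating in $y$ from the centre yields
$$\|(\alpha,\beta)\|_{H^1(|y|\le300L)}\lesssim LN^{-1/4}\lesssim\delta^\kappa.\qquad∎$$

### Proof of Proposition 6

Rescale at $t_n$, so $\delta=\lambda(t_n)$ and $L=\log(1/\delta)$. Then $W_n\cup W_{n+1}$ becomes an interval $J$ of length $\asymp1/\delta$. On the concentric interval $3J$ we have $\varpi\in[\frac9{10},\frac{11}{10}]$, and the centre moves by $O(1)$. Extend $w$ and $\varpi$ as constants in time outside $3J$. In the convolutions below this affects the equation only by $O(\delta^\infty)$ in $H^{-1}$.

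Let $q_\tau(s)=w(s+\tau)-w(s)$ and $\mathbb B=\{|y|\le200L\}$. By (14), $\|q_\tau\|_{H^1}\lesssim\delta(1+|\tau|)$, and $w=O(\delta)$ in $H^1(|y|\ge10L)$.

In this proof, $X=\mathsf o(\delta^j)$ means that for some $\kappa,C>0$,
$$\Big(\delta\int_J\|X(s,\tau)\|^2ds\Big)^{1/2}\le C(1+|\tau|)^C\delta^{j+\kappa}.$$
The exponent $\kappa$ may decrease finitely many times, and it absorbs logarithms. The quantities involved are also pointwise $O((1+|\tau|)^C\delta^j)$, up to logarithms. Hence such bounds are automatic for $|\tau|\gtrsim\delta^{-1/10}$, and they are stable under shifts in $s$.

**Step 1: near the bubble, $w$ is affine in time.** Let $T=\delta^{-1/10}$ and rescale at any time in $2J$. For $|s|,|\tau|\le T$ we have $w=Q+O(T\delta)$. The definition (6) of $\lambda$ then gives
$$\varpi(s+\tau)-\varpi(s)=c_0m_5(q_\tau)+O(T^2L^2\delta^2),\qquad c_0=-2/\|yQ\|_2^2. \tag{19}$$
Subtract the equations for $w(s+\tau)$ and $w(s)$. By (5) and (19), the function $\chi(s/T)\chi_\ell q_\tau$ satisfies the equation of Lemma 7, with $\|g(s)\|_2\lesssim T^{-1}\delta(1+|\tau|)$. Covering $J$ by such time intervals, we get
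$$q_\tau(s+\tau')-q_\tau(s)=\mathsf o(\delta)\quad\text{in }H^1(\mathbb B),$$
with polynomial dependence on both shifts.

Now use the identity $\int_0^1q_\tau(s+\tau')d\tau'=\int_0^\tau q_1(s+\tau')d\tau'$, together with (19). This gives, for some $\varpi_1(s)=O(\delta)$,
$$q_\tau=\tau q_1+\mathsf o(\delta)\ \text{ in }H^1(\mathbb B),\qquad\varpi(s+\tau)-\varpi(s)=\tau\varpi_1+\mathsf o(\delta). \tag{20}$$

Fix real even Schwartz functions $\varphi,\varphi_1$ whose Fourier transforms equal $1$ near $0$. Require that $\hat\varphi\ge0$ be supported in $[-\frac12,\frac12]$ and equal $1$ on $\operatorname{supp}\hat\varphi_1$.

The function $\varpi-\varphi_1*\varpi$ has a primitive $k*\varpi$, where $k$ decays rapidly and $\hat k=0$ near $0$. By (20), this primitive is both $O(\delta)$ and $\mathsf o(\delta)$. Replace $w$ by $e^{ik*\varpi}w$ and $\varpi$ by $\varphi_1*\varpi$. The equation and (20) are preserved, and now $\varphi*\varpi=\varpi$.

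Split $w$ into slow and fast parts:
$$P=\varphi*w,\qquad Z=\dot P,\qquad\varepsilon=w-P .$$
Both $Z$ and $\varepsilon$ are $O(\delta)$ in $H^1$. By (20),
$$q_\tau=\tau Z+\mathsf o(\delta),\qquad\varepsilon=\mathsf o(\delta)\qquad\text{in }H^1(\mathbb B). \tag{21}$$

**Step 2: the fast part is a free wave.** Fix $s$, and let $\mathsf H=\varpi(s)-\Delta$. Its spectrum is disjoint from $\operatorname{supp}\hat\varphi$. By (20) and (21),
$$i\partial_\tau q_\tau=i\dot w(s)+\mathsf Hq_\tau+\tau g_1+\mathsf o(\delta),\qquad g_1=\varpi_1w-f'(w)Z,$$
with the error measured in $L^2$. Duhamel's formula gives
$$q_\tau=\tau Z_0+(e^{-i\tau\mathsf H}-1)\varepsilon_0+\mathsf o(\delta),\qquad Z_0=-\mathsf H^{-1}g_1,\quad\varepsilon_0=i\mathsf H^{-1}(\dot w-Z_0).$$
Integration against $\varphi$ and $\varphi'$ shows that $\varepsilon_0=\varepsilon+\mathsf o(\delta)$ and $Z_0=Z+\mathsf o(\delta)$. Using translates of $\varphi$ as well, we obtain, in $L^2$ of the whole graph,
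$$w(s+\tau)=P+\tau Z+e^{-i\tau\mathsf H}\varepsilon+\mathsf o(\delta),\qquad\varepsilon(s+\tau)=e^{-i\tau\mathsf H}\varepsilon+\mathsf o(\delta). \tag{22}$$
The right sides are evaluated at time $s$.

**Step 3: the two parts decouple.** By (20) and (22),
$$\varphi*(\varpi w)-\varpi P=\int\varphi(\tau)\big(\varpi(s+\tau)-\varpi(s)\big)q_\tau\,d\tau=\mathsf o(\delta^2).$$
Expand $f(w(s+\tau))$ to second order in $q_\tau$. By (21) and $\int\tau^2\varphi=0$, both $\varphi*f(w)$ and $f(P)$ equal $f(w)-f'(w)\varepsilon+\mathsf o(\delta^2)$. Hence, in $H^{-1}$,
$$iZ=-\Delta P+\varpi P-f(P)+\mathsf o(\delta^2),\qquad i\dot\varepsilon=\big(-\Delta+\varpi-f'(w)\big)\varepsilon+\mathsf o(\delta^2). \tag{23}$$
Pairing the first equation with $Z$ gives
$$\frac d{ds}E(P)+\frac\varpi2\frac d{ds}M(P)=\mathsf o(\delta^3). \tag{24}$$
Mass conservation and (22) give
$$\mu-M(P)=\int\varphi(\tau)\|w(s+\tau)-P(s)\|_2^2\,d\tau=\|\varepsilon\|_2^2+\mathsf o(\delta^2). \tag{25}$$

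**Step 4: the mass of the radiation is an adiabatic invariant.** Let $c_\varphi=\int_0^\infty\hat\varphi>0$, and define
$$\Phi(s)=\frac1{c_\varphi}\int_{|\tau|\ge\delta}\frac{\varphi(\tau)}\tau\langle i\varepsilon(s+\tau),\varepsilon(s)\rangle\,d\tau .$$
Since $\int\varphi(\tau)\tau^{-1}\sin(\tau\mathsf H)\,d\tau=c_\varphi$, (22) gives $\Phi=\|\varepsilon\|_2^2+\mathsf o(\delta^2)$.

The operator in the second equation of (23) is symmetric for $\langle\cdot,\cdot\rangle$. So only its variation between times $s$ and $s+\tau$ contributes to the derivative of the pairing. By (21), the variation of $f'(w)$ contributes $\mathsf o(\delta^3)$. Therefore
$$\frac d{ds}\langle i\varepsilon(s+\tau),\varepsilon(s)\rangle=\tau\varpi_1\langle\cos(\tau\mathsf H)\varepsilon,\varepsilon\rangle+\mathsf o(\delta^3).$$
As $\hat\varphi(\mathsf H)=0$, we conclude that $\Phi'=\mathsf o(\delta^3)$.

Now set
$$\mathcal I=E(P)+\tfrac12\varpi\,\big(M(P)-\mu+\Phi\big).$$
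By (24), (25) and $\varpi'=O(\delta)$, we have $\mathcal I=E(P)+\mathsf o(\delta^2)$ and $\mathcal I'=\mathsf o(\delta^3)$. Since $|J|\lesssim1/\delta$, it follows that $E(P)=\text{const}+\mathsf o(\delta^2)$.

**Step 5: identification of $E(P)$.** Conjugating $\mathsf H$ by exponential weights shows that $\mathsf H^{-1}$ decays off the diagonal at rate at least $\frac12$. Since $g_1=O(\delta^2)$ on $|y|\ge10L$, we get $Z=\mathsf o(\delta)$ in $L^2(|y|\ge20L)$. Then (23) gives $P=\mathsf o(\delta)$ in $H^1(|y|\ge50L)$.

With (21), this shows $\langle iZ,\varepsilon\rangle=\mathsf o(\delta^2)$. By (25), also $\langle P,\varepsilon\rangle=\mathsf o(\delta^2)$. Expanding the energy and using (23),
$$E(w)-E(P)=\langle iZ-\varpi P,\varepsilon\rangle+\tfrac12\|\varepsilon_y\|_2^2+\mathsf o(\delta^2)=\delta^2E_{\rm out}+\mathsf o(\delta^2),$$
where $E_{\rm out}$ is measured in the original variables. Since $E(w)$ is constant, $E_{\rm out}=\text{const}+\mathsf o(1)$ on $J$. This proves Proposition 6. ∎

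**Corollary 8.** $e_n\to0$.

*Proof.* Suppose $\limsup e_n=3e_*>0$. By (10) and the convergence of $a'$, the quantity $\frac\mu8\sigma'^2+D/\lambda^2+E_{\rm out}$ has a limit as $t\to0$. This limit is at least $3e_*$.

So for large $n$ with $e_n\le2e_*$, the interval $W_n$ contributes at least $cL(t_n)^{-2}$ to (11). The sum of $\lambda(t_n)^\kappa$ over these $n$ is therefore finite.

By Proposition 5 there are arbitrarily large $n$ with $e_n\le e_*$. Starting from such an $n$, Proposition 6 and induction give $e_m\le2e_*$ for all $m\ge n$. This is a contradiction. ∎

## 7. Rigidity: proof of Proposition 3

We use a localized pseudoconformal energy, in the spirit of [OT, RS]. Redefine
$$\psi=\frac{\chi_\ell}{2\sqrt t}\Psi\Big(\frac x{\sqrt t}\Big),\qquad v=u\exp\Big(-i\int_0^x\psi\Big),\qquad G=E(v),\qquad G_{\rm in}=\int\chi_\ell\Psi'\Big(\frac x{\sqrt t}\Big)e(v).$$
The phase is even in $x$, so it extends as a constant outside the star. Since $\lambda+|a|\lesssim t$, (4) and (7) show that $G=E-\int\psi p+\frac12\int\psi^2\rho$ is bounded. By (2),
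$$G'=-4\int\psi_xe(v)-\int(\psi_t+2\psi\psi_x)\,p(v)+\frac12\int\psi_{xxx}\rho. \tag{26}$$

Apply Lemma 2 to $v$, with parameters $(\hat\lambda,\hat a,\hat\gamma)$ for which $\mathfrak m=0$, and with $A=\sqrt t/\hat\lambda$. Take for $\Omega$ either $\mathcal G$ or the superlevel sets of the weight in $G_{\rm in}$. With $\mathcal T=\lambda^{-2}e^{-\sqrt t/\hat\lambda}=O(\lambda^\infty)$, we get
$$\lambda^{-2}\|\tilde v\|_{\lambda}^2\lesssim G+C\mathcal T,\qquad G_{\rm in}\ge-C\mathcal T. \tag{27}$$
The functions $\psi_t+2\psi\psi_x=O(t^{-3/2})$ and $\psi_{xxx}=O(t^{-2})$ vanish for $|x|\le4\sqrt t$. The derivative of $\chi_\ell$ contributes $O(t^{-1/2})$ to $\psi_x$. Using $\lambda\lesssim t$, we deduce from (26) and (27) that
$$G'\le-\frac2tG_{\rm in}+\frac C{\sqrt t}(G+C\mathcal T). \tag{28}$$

In particular $\int_0G_{\rm in}\,dt/t<\infty$. On the other hand, $G-G_{\rm in}\le2E_{\rm out}+Ct$. If $G$ were bounded below by a positive constant near $t=0$, Corollary 8 would make that integral diverge. Hence
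$$\liminf_{t\to0}G\le0. \tag{29}$$

**Junctions are impossible.** Suppose $x_0$ is a junction. Since $\hat a\lesssim t\ll\sqrt t$, the second claim of Lemma 2 gives
$$\min(G,G_{\rm in})\ge c\lambda^{-2}e^{-6\hat a/\hat\lambda}-C\mathcal T\ge\mathcal T>0 .$$
Then (28) becomes $G'\le Ct^{-1/2}G$. By (29) and Gronwall's lemma, $G\equiv0$. This is a contradiction.

**Regular points.** Let $\bar\lambda(t)=\sup_{(0,t]}\lambda$. From (27)–(29) we get $G=O(\bar\lambda^\infty)$, and so
$$v=e^{i\hat\gamma}Q_{\hat\lambda,\hat a}+O_{H^1}(\bar\lambda^\infty).$$
Let $M_j=\int\chi_\ell x^j\rho$ for $j=1,2$. By (2), $M_j'=jM_j/t+O(\bar\lambda^\infty)$. Hence $M_j=C_jt^j+O(\bar\lambda^\infty)$ for constants $C_j$.

Up to the same errors, $M_1=\mu\hat a$ and $M_2=\mu(\hat a^2+\pi^2\hat\lambda^2/16)$. Therefore
$$\hat a=\xi t+O(\bar\lambda^\infty),\qquad\hat\lambda^2=C_3t^2+O(\bar\lambda^\infty).$$
If $C_3\le0$, then $\bar\lambda^2\lesssim\bar\lambda^3$, which is absurd. So $C_3=b^2$ with $b>0$, and
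$$u=e^{i\theta(t)}\chi_\ell S_{b,\xi,0}+O_{H^1}(t^\infty).$$
Finally, with $S=\chi_\ell S_{b,\xi,0}$,
$$\frac d{dt}\int u\bar S=i\int_K(|u|^4-|S|^4)u\bar S+O(t^\infty)=O(t^\infty).$$
Thus $e^{i\theta(t)}$ is constant up to $O(t^\infty)$. This proves Proposition 3. ∎

## 8. Existence and uniqueness: proof of (b)

As in [BW, BCD], we use the polynomial growth of the linearized flow. It suffices to treat a regular point. For a tip, work on the doubled graph with $\xi=0$; the solution there is even by uniqueness.

Write $S=\chi_\ell S_{b,\xi,\theta}$. It solves (1) up to $O(t^\infty)$. Let $\mathcal U(t,t')$ be the propagator of $ih_t+\Delta h+f'(S)h=0$.

**Lemma 9.** *There is $m$ such that $\|\mathcal U(t,t')\|_{L^2\to L^2}\lesssim t'^{-m}$ for $0<t'\le t\le t_0$.*

*Proof.* Let $\psi=\chi_\ell x/(2t)$ and $\|h\|_*^2=\|h\|_2^2+t^2\|h_x\|_2^2$. Define
$$\mathcal Q=b^2t^2\big(\|h_x-i\psi h\|_2^2-\langle f'(S)h,h\rangle\big)+\|h\|_2^2 .$$
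Consider first the line, without cutoffs. Remove the phase of $S$ and use the variables $y=(x-\xi t)/(bt)$, $s=-1/(b^2t)$. The equation becomes $i\varepsilon_s=\mathcal L\varepsilon$, and $\mathcal Q$ becomes the conserved quantity $\langle\mathcal L\varepsilon,\varepsilon\rangle$.

On the graph, the terms of $\mathcal Q'$ that contain the potential therefore cancel up to exponentially small errors. The remaining terms are computed as in (26) and are $O(t^{-1}\|h\|_*^2)$.

Evaluate the $m_j$ on the function $\varepsilon$ corresponding to $\chi_\ell h$. The triangular structure gives
$$|m_j'|\lesssim t^{-2}\sum_{i<j}|m_i|+O(t^\infty)\|h\|_* .$$
Let $\mathcal K=\mathcal Q+C\sum_jt^{2j-12}m_j^2$ with $C$ large. By (F2), localized as in Lemma 2, we have $\|h\|_*^2\lesssim\mathcal K\lesssim t^{-10}\|h\|_*^2$. Moreover $|\mathcal K'|\lesssim\mathcal K/t$.

This gives polynomial bounds in $H^1$, in both time directions. The flow preserves $\langle ih,\tilde h\rangle$, so the same bounds hold in $H^{-1}$ by duality. Interpolation gives the bound in $L^2$. ∎

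Write $u=S+w$. If $\|w\|_{H^1}\le t^{m+2}$, the nonlinear remainder $f(S+w)-f(S)-f'(S)w$ is Lipschitz in $L^2$ with constant $O(t^m)$. For two solutions $S+w$ and $S+\tilde w$ obeying this bound on $[t',t]$, Lemma 9 and Gronwall's lemma give
$$\|w(t)\|_2\lesssim t'^{-m}\|w(t')\|_2+O(t^\infty),\qquad\|(w-\tilde w)(t)\|_2\lesssim t'^{-m}\|(w-\tilde w)(t')\|_2. \tag{30}$$
Letting $t'\to0$ proves uniqueness.

For existence, solve (1) with $w(t')=0$. As long as $\|w\|_{H^1}\le t^{m+2}$, (30) gives $\|w\|_2=O(t^\infty)$. Energy conservation then gives
$$\|w_x\|_2^2\lesssim t^{-C}\|w\|_2+O(t^\infty)=O(t^\infty).$$
So the bound persists up to a time $t_0$ independent of $t'$. By (30), these solutions converge in $L^2$ as $t'\to0$. The limit is a solution with $\|w\|_{H^1}=O(t^\infty)$.

Letting $t\to0$ shows that its mass is $\mu$ and its energy is $E(S_{b,\xi,\theta})=\frac\mu8(\xi^2+\pi^2b^2/16)$. This completes the proof of the Theorem. The Corollary follows, using $\|Q'\|_2^2=\mu/2$. ∎
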